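\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mx}{\mathfrak{M}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The Dini criterion and the asymptotic lifespan for the critical Glassey equation with a modulus of continuity}
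\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $u_{tt}-\Delta u=|u_t|^{p}\mu(|u_t|)$ with compactly supported data of size $\e$, where $p=\frac{n+1}{n-1}$ and $\mu$ is a modulus of continuity. If $\mu$ is not Dini continuous, every nontrivial classical solution blows up, in every dimension and with no sign or convexity assumption. If $\mu$ is Dini continuous, small solutions are global for general data when $n=2,3,4$ (with a derivative condition on $\mu$ when $n=3,4$), and for radial data and bounded $\mu$ in every dimension. Our main result identifies the lifespan in the same cases. For non-Dini $\mu$ it is the blow-up time of an explicit ordinary differential equation with initial value $M\e+o(\e^p)$, where $M>0$ is the maximum of the radiation field of the data. For the pure critical power the argument gives $T_\e\sim C_*\exp\big((n-1)(M\e)^{-2/(n-1)}\big)$ and identifies $C_*$.

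\medskip
\noindent\textbf{AMS Classification (2020)} 35L05, 35L71, 35B33, 35B44, 35A01
\end{abstract}

\section{Introduction}

The long-time behavior of small solutions to the wave equation with a derivative-type nonlinearity,
\begin{equation}\label{power}
u_{tt}-\Delta u=|u_t|^{q},\qquad (u,u_t)|_{t=0}=(\e u_0,\e u_1),\qquad x\in\R^n,\ n\geqslant2,
\end{equation}
depends on the position of $q$ relative to the \emph{Glassey exponent}
\[
p:=p_{\mathrm{Gla}}(n)=1+\frac1m,\qquad\text{where } m:=\frac{n-1}{2}.
\]
John \cite{John81} proved that all nontrivial compactly supported solutions blow up when $n=3$ and $q=2$. Under a sign condition on the data, Zhou \cite{Zhou} obtained blow-up and upper bounds for the lifespan $T_\e$ for all $n$ and $1<q\leqslant p$. Global existence for $q>p$ was proved in \cite{Sideris,HT,Tz} for $n=2,3$, and in \cite{HWY} for radial data in higher dimensions with $q<1+\frac2{n-2}$. For $q=p$, the lower bounds of \cite{HWY,FW} complete the estimate $\log T_\e\approx\e^{-1/m}$.

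To look at the threshold on a finer scale one multiplies the critical power by a modulus of continuity $\mu$. This idea was introduced for damped waves in \cite{EGR}; see \cite{WZ} for the Strauss exponent. For \eqref{power} it leads to
\begin{equation}\label{main}
\begin{cases}
u_{tt}-\Delta u=F(u_t):=|u_t|^{p}\mu(|u_t|),&x\in\R^n,\ t>0,\\
u(0,x)=\e u_0(x),\ u_t(0,x)=\e u_1(x),&x\in\R^n.
\end{cases}
\end{equation}
Chen and Palmieri \cite{CP} found that the relevant condition on $\mu$ is the Dini condition. They proved blow-up when it fails, assuming that $F$ is convex and $\int u_1\dd x>0$. They proved global existence when it holds, for $n=3$, radial data and $\mu\in C^2$ with natural derivative bounds. Their bounds for $T_\e$ have the form
\begin{equation}\label{CPform}
C\e^{1/m}\Big[\Hc^{-1}\big(c_1\e^{-1/m}+\Hc(c_2\e)\big)\Big]^{-1/m},\qquad \Hc(\tau):=\int_\tau^1\frac{\mu(s)}{s}\dd s .
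\end{equation}
Shao \cite{Shao} extended the existence results to general data for $n=2,3$ and $C^2$ nonlinearities, and to radial solutions outside a ball for $n\geqslant3$, again with bounds of the form \eqref{CPform}. In both papers the constant $c_1$ of the upper bound is unrelated to that of the lower bound. Since it appears inside $\Hc^{-1}$, the two bounds do not determine the order of $T_\e$, nor in general that of $\log T_\e$.

For smooth nonlinearities there is a classical candidate for this constant. John \cite{John87} and H\"ormander \cite{Hor} bounded $\liminf\e\log T_\e$ from below, for $n=3$, in terms of Friedlander's radiation field \cite{Fr}. Alinhac \cite{Al95,Al99} proved matching upper bounds and finer asymptotics for quasilinear equations. For semilinear equations, matching upper bounds were obtained for special data by Godin \cite{Godin} and by Katayama and Kubo \cite{KK}, who point out that the general upper bound is missing.

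We improve the results on \eqref{main} in three ways. First, blow-up holds for all nontrivial data and all non-Dini $\mu$. Second, the Dini condition gives global existence without symmetry also for $n=4$, where $F$ need not be $C^2$; for $n=2$, and for radial data in any dimension, no smoothness of $\mu$ is needed. Third, and mainly, we show that $T_\e$ is the blow-up time of an ordinary differential equation whose initial value we compute up to $o(\e^p)$. This is one order beyond a limit of John--H\"ormander type. It determines $c_1$ in \eqref{CPform} and, for the pure critical power, it determines $T_\e$ itself up to a factor $1+o(1)$. To our knowledge the last statement is new even for $u_{tt}-\Delta u=u_t^2$ in $\R^3$.

The blow-up argument starts from Zhou's reduction to one space dimension, as in \cite{CP}. We apply it on all characteristic hyperplanes, that is, to the Radon transform (compare \cite{YZ}), and then invert an Abel transform to localize it near a single light ray. The existence argument combines vector fields \cite{Kl} with local energy estimates, as in \cite{KSS,HWY,Shao}, and uses a fractional number of derivatives. It follows the solution until $|x|^mu_t$ has grown from size $\e$ to size $1/\e$. The localized criterion then forces blow-up soon afterwards.

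\paragraph{Notation} We write $f\lesssim g$ for $f\leqslant Cg$, $f\approx g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. Constants may depend on $n,R,\mu,u_0,u_1$, but never on $\e$. We put $r=|x|$, $\jb{y}=1+|y|$, $\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$. The data are supported in $\{r\leqslant R\}$, with $R\geqslant1$. The Radon transform is $\Ra f(\sigma,\omega)=\int_{x\cdot\omega=\sigma}f\dd S$. For a function $f(t,x)$ we set
\[
f^\sharp(t,\sigma,\omega):=(t+\sigma)^mf\big(t,(t+\sigma)\omega\big),\qquad \Sigma_L:=[-L,\infty)\times\Sp .
\]
Finally, $\|\cdot\|_{(L)}$ is the norm of $L^1(\Sigma_L)$, and $(f,\chi):=\iint f\chi\dd\sigma\dd\omega$.

\section{Main results}

Throughout, $\mu:[0,\infty)\to[0,\infty)$ is continuous, concave, nondecreasing, and positive on $(0,\infty)$. It is a \emph{modulus of continuity} if $\mu(0)=0$. We also allow $\mu(0)>0$, so as to include the pure power. We say that $\mu$ satisfies the \emph{Dini condition} if $\int_0^1\mu(\tau)\tau^{-1}\dd\tau<\infty$.

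\begin{defn}
Let $(u_0,u_1)\in H^1\times L^2$. A \emph{weak solution} of \eqref{main} on $[0,T)$ is a function $u$ supported in $\{r\leqslant t+R\}$ such that $u,u_t,F(u_t)\in L^1((0,T')\times\R^n)$ for all $T'<T$, and
\[
\iint u\,\Box\psi\dd x\dd t=\iint F(u_t)\psi\dd x\dd t+\e\int\big(u_1\psi(0)-u_0\psi_t(0)\big)\dd x\qquad\text{for all }\psi\in C_0^\infty([0,T)\times\R^n).
\]
\end{defn}

By finite speed of propagation, classical solutions are weak solutions.

\subsection{Blow-up for arbitrary data}

\begin{theorem}\label{T1}
Let $n\geqslant2$ and $\e>0$, and suppose that $\mu$ does not satisfy the Dini condition. Then every global weak solution of \eqref{main} vanishes for $t>R$. If $(u_0,u_1)\neq(0,0)$, there is no global weak solution with $u_t$ bounded on $(0,R)\times\R^n$. In particular, every nontrivial classical solution blows up in finite time.
\end{theorem}

This removes the sign condition and the convexity assumption from \cite[Theorem 2.1]{CP}.

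\subsection{Global existence and asymptotics of the lifespan}

We work under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] $n=2$.
\item[(H2)] $n\in\{3,4\}$, $\mu\in C^{n-1}((0,\infty))$, and $|\mu^{(i)}(\tau)|\lesssim\tau^{-i}\mu(\tau)$ for $0<\tau\leqslant1$ and $i\leqslant n-1$.
\item[(H3)] $n\geqslant3$, the data are radial, and $\mu$ is bounded.
\end{itemize}
For $n=3$, (H2) is the assumption made on $\mu$ in \cite[Theorem 2.2]{CP}. Under (H1) or (H2), a \emph{strong solution} is a weak solution in $C^1([0,T)\times\R^n)$. Under (H3) it is a radial weak solution with $u_t\in L^\infty_{\rm loc}([0,T);H^1)$. Strong solutions are unique (Lemma \ref{local}), and $T_\e$ denotes their maximal existence time.

\begin{theorem}\label{T2}
Assume {\rm(H1)} or {\rm(H2)} with $(u_0,u_1)\in H^4\times H^3$, or {\rm(H3)} with $(u_0,u_1)\in H^2\times H^1$. If $\mu$ satisfies the Dini condition, then $T_\e=\infty$ for all sufficiently small $\e$, and $|u_t(t,x)|\lesssim\e r^{-m}$ for $r\geqslant1$.
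\end{theorem}

Now let $u_0,u_1\in C_0^\infty$ be not both zero. Put $P:=\Ra u_1-\partial_\sigma\Ra u_0$ and
\begin{equation}\label{V}
V(\sigma,\omega):=\frac{(-\partial_\sigma)^{n-1}}{2(2\pi)^{n-1}}\int_{\R^{n-1}}P\big(\sigma+\tfrac12|y|^2,\omega\big)\dd y,\qquad M:=\max_{\R\times\Sp}V .
\end{equation}
Let $u^{\lin}$ be the free wave with data $(u_0,u_1)$. Then $V=\lim_{t\to\infty}(u^{\lin}_t)^\sharp$ is the radiation field of $u_t^{\lin}$. Let $u^{(1)}$ solve $\Box u^{(1)}=|u^{\lin}_t|^p$ with zero data, and put
\begin{equation}\label{V1}
V_1:=\lim_{t\to\infty}\Big((u^{(1)}_t)^\sharp(t)-\tfrac12|V|^p\log t\Big),\qquad M_1:=\max_{\{V=M\}}V_1 .
\end{equation}
We check in Subsection \ref{ss:rays} that these objects exist and that $M>0$. They do not depend on $\mu$. Finally, let $w_a$ solve
\begin{equation}\label{ODE}
w'=\N(t,w):=\frac{|w|^p}{2t}\,\mu(t^{-m}|w|),\qquad w(1)=a,
\end{equation}
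and for $a>0$ let $\T(a)$ be its blow-up time. The function $\T$ is nonincreasing.

\begin{theorem}\label{T3}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. Let $u_0,u_1\in C_0^\infty$ be not both zero, and suppose that $\mu$ does not satisfy the Dini condition. Put
\[
a(\e):=M\e+\mu(0)M_1\e^p,
\]
so that $a(\e)=M\e$ for a modulus of continuity. Then, for every $\delta>0$ and all sufficiently small $\e$,
\begin{equation}\label{life}
\T\big(a(\e)+\delta\e^p\big)\leqslant T_\e\leqslant\T\big(a(\e)-\delta\e^p\big)<\infty .
\end{equation}
The upper bound also holds for every weak solution that extends the maximal strong solution.
\end{theorem}

\begin{coro}\label{C1}
Under the assumptions of Theorem \ref{T3}, the following hold as $\e\to0$.
\begin{itemize}
\item[\rm(a)] With $\rho_\e=O(\log\frac1\e)$,
\[
T_\e=\e^{1/m}\Big[\Hc^{-1}\Big(\frac{(n-1)^2}{2}(M\e)^{-1/m}+\Hc(\e)+\rho_\e\Big)\Big]^{-1/m}.
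\]
\item[\rm(b)] If $\mu(0)=0$ and $\tau\mu'(\tau)\lesssim\mu(\tau)/\log\frac1\tau$ for a.e.\ small $\tau$, then $\rho_\e\to0$.
\item[\rm(c)] If $\mu\equiv1$, then $T_\e\sim\exp\big(-2M_1M^{-p}\big)\exp\big((n-1)(M\e)^{-1/m}\big)$.
\end{itemize}
\end{coro}

\begin{exam}
Part {\rm(b)} applies to all the products of iterated logarithms in \cite[Example 2.1]{CP}, suitably extended to large $\tau$. For $\mu(\tau)=(\log\frac1\tau)^{-\gamma}$ near $0$ it gives
\[
m\log T_\e\sim
\begin{cases}
\big(2m^2(1-\gamma)(M\e)^{-1/m}\big)^{\frac1{1-\gamma}}&\text{if }0<\gamma<1,\\[2pt]
\big(\log\tfrac1\e\big)\exp\big(2m^2(M\e)^{-1/m}\big)&\text{if }\gamma=1 .
\end{cases}
\]
\end{exam}

\begin{remark}
Under {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and for each nontrivial pair of $C_0^\infty$ data, small solutions are therefore global if and only if $\mu$ satisfies the Dini condition. Theorems \ref{T2} and \ref{T3} make no claim for non-radial data when $n\geqslant5$, or when $n=3,4$ and $\mu$ is merely concave.
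\end{remark}

\section{Blow-up of weak solutions}\label{s:blow}

Put $\ell(\tau):=\tau^{1/m}\mu(\tau)$, so that $F(\tau)=|\tau|\ell(|\tau|)$. Since $\mu$ is nondecreasing and $\mu(\tau)/\tau$ is nonincreasing,
\begin{equation}\label{ell}
\lambda^{1/m}\ell(\tau)\leqslant\ell(\lambda\tau)\leqslant\lambda^p\ell(\tau)\quad(\lambda\geqslant1),\qquad
|F(a)-F(b)|\lesssim\ell(\max\{|a|,|b|\})\,|a-b| .
\end{equation}
Convexity of $F$ is replaced by the following inequality, valid on any probability space:
\begin{equation}\label{jensen}
\int F(g)\geqslant F\Big(\frac12\int|g|\Big).
\end{equation}
To prove it, integrate $|g|\leqslant a+F(g)/\ell(a)$ with $a=\frac12\int|g|>0$.

Let $u$ solve $\Box u=f$ weakly on $[0,T)$ with data $(\e u_0,\e u_1)$, $\e\geqslant0$. Assume that $u,u_t,f$ are supported in $\{r\leqslant t+R\}$ and integrable on $(0,T')\times\R^n$ for $T'<T$. For each $\omega$, the function $\Ra u$ solves the one-dimensional wave equation with source $G:=\Ra f$. Let $L\geqslant R$. By d'Alembert's formula, for a.e.\ $t\geqslant L$ and $\sigma\geqslant-L$,
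\begin{equation}\label{dal}
2\Ra u_t(t,t+\sigma,\omega)=Y(t,\sigma,\omega)+Q(t,\sigma,\omega),
\end{equation}
where
\[
Y:=\e P(\sigma,\omega)+\int_0^tG(s,s+\sigma,\omega)\dd s,\qquad Q:=\int_{t-L}^tG(s,2t+\sigma-s,\omega)\dd s .
\]
The incoming part of the data, and the times $s<t-L$ in $Q$, do not contribute because of the support condition.

\subsection{A nonlinear inequality on characteristic hyperplanes}

\begin{lemma}\label{plane}
Let $u$ be a weak solution of \eqref{main} on $[0,T)$ and let $L\geqslant R$. For every $\omega$ and a.e.\ $\sigma\geqslant-L$, if $Y(t_1,\sigma,\omega)\geqslant A>0$ for some $t_1\in[L,T)$, then
\[
\int_{t_1}^T\ell(At^{-m})\dd t\leqslant C(n,L).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma<R$. Since $G\geqslant0$, the function $Y$ is nondecreasing in $t$, and $2\Ra u_t\geqslant Y$. The hyperplane $x\cdot\omega=t+\sigma$ meets $\{r\leqslant t+R\}$ inside a disc of radius $(8Lt)^{1/2}$, whose measure is $bt^m$ with $b=b(n,L)$. By \eqref{jensen} and \eqref{ell}, for a.e.\ $t\geqslant t_1$,
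\[
\partial_tY=G(t,t+\sigma,\omega)\geqslant bt^mF\Big(\frac{Y}{4bt^m}\Big)\geqslant c\,Y\ell(Yt^{-m})\geqslant c\,Y^pA^{-1/m}\ell(At^{-m}).
\]
Divide by $Y^p$, integrate, and use $\int_A^\infty y^{-p}\dd y=mA^{-1/m}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $T=\infty$. As $\mu$ is not Dini, $\int^\infty\ell(At^{-m})\dd t=\infty$ for every $A>0$. Lemma \ref{plane} gives $Y(t,\sigma,\omega)\leqslant0$ for a.e.\ $\sigma\in\R$ and all large $t$. For $\sigma<-R$ we have $P=0$, so $u_t=0$ a.e.\ in $\{x\cdot\omega<t-R\}$. Two opposite directions $\omega$ show that $u_t=0$ for $t>R$. There $u$ is harmonic in $x$ and compactly supported, hence zero.

If $u_t$ is bounded for $t<R$, then $u$ has finite energy and $|\Box u|\leqslant C|u_t|$. The energy inequality, used backward from a time larger than $R$, shows that the data vanish. \qed

\subsection{Localization near a light ray}

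We return to $\Box u=f$ and write $W:=(u_t)^\sharp$ and $N:=f^\sharp$. Given $\chi\in C_0^\infty((-L,\infty)\times\Sp)$, put
\[
\psi(\sigma,\omega):=\frac1{(2\pi)^{n-1}}\int_{\R^{n-1}}(\partial_\sigma^{n-1}\chi)\big(\sigma-\tfrac12|y|^2,\omega\big)\dd y,\qquad X(t):=\tfrac12\big(Y(t),\psi\big).
\]

\begin{lemma}\label{transport}
The function $X$ is absolutely continuous, and for a.e.\ $t\geqslant8L$,
\begin{align}
\big|X'(t)-\tfrac12(N(t),\chi)\big|&\leqslant C_nL^n\|\chi\|_{C^n}\,t^{-1/2}\|N(t)\|_{(L)},\label{tr1}\\
\big|X(t)-(W(t),\chi)\big|&\leqslant C_nL^n\|\chi\|_{C^n}\Big(t^{-1/2}\|W(t)\|_{(L)}+\int_{t-L}^t\|N(s)\|_{(L)}\dd s\Big).\label{tr2}
\end{align}
If $f=0$ and the data are smooth, then $X\equiv\e(V,\chi)$.
\end{lemma}

\begin{proof}
The function $\psi$ vanishes for $\sigma\leqslant-L$, and its $C^1$ norm on $\{\sigma\leqslant R\}$ is $O(L^m\|\chi\|_{C^n})$. Applying $\int_{\R^2}h'(\sigma-\frac12|y|^2)\dd y=2\pi h(\sigma)$ a total of $n-1$ times, we find
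\[
\int_{\R^{n-1}}\psi\big(\sigma-\tfrac12|y|^2,\omega\big)\dd y=\chi(\sigma,\omega).
\]
Let $\Phi(t,x):=\int_{\Sp}\psi(x\cdot\omega-t,\omega)\dd\omega$, which vanishes for $r\leqslant t-L$. By \eqref{dal} and Fubini's theorem,
\[
X'=\frac12\int f\Phi\dd x,\qquad \int u_t\Phi\dd x=X+\tfrac12(Q,\psi).
\]

Let $x=r\vartheta$ with $\sigma=r-t\in[-L,R]$. Parametrize $\omega$ by the vector $y\in\vartheta^\perp$ that points along the projection of $\omega$ and has length $\sqrt r\,|\omega-\vartheta|$. Then
\[
x\cdot\omega-t=\sigma-\tfrac12|y|^2,\qquad \mathrm{d}\omega=r^{-m}\Big(1-\frac{|y|^2}{4r}\Big)^{\frac{n-3}2}\mathrm{d}y,
\]
and only $|y|^2\leqslant4L$ contributes to $\Phi$. Hence $r^m\Phi=\chi(\sigma,\vartheta)+O(L^n\|\chi\|_{C^n}t^{-1/2})$. Since $\mathrm{d}x=r^{2m}\dd\sigma\dd\vartheta$, this gives \eqref{tr1}. It also gives \eqref{tr2}, because
\[
\|Q(t)\|_{(L)}\leqslant\int_{t-L}^t\int|f(s,x)|\,\big|\{\omega:x\cdot\omega\geqslant s-L\}\big|\dd x\dd s\leqslant C_nL^m\int_{t-L}^t\|N(s)\|_{(L)}\dd s .
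\]
The last assertion follows from \eqref{V} by integration by parts.
\end{proof}

\begin{prop}\label{ray}
For each $L\geqslant R$ there is a constant $C$ with the following property. Let $u$ be a weak solution of \eqref{main} on $[0,T)$ with $\e\leqslant1$, and let $\chi$ be as above, with $\chi\geqslant0$ and $\iint\chi=1$. If
\[
X(t_1)\geqslant A\geqslant1\qquad\text{and}\qquad C\big(A^{2/m}+\|\chi\|_{C^n}^2\big)\leqslant t_1<T,
\]
then $\int_{t_1}^T\ell(At^{-m})\dd t\leqslant C$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $L$. Consider the measure $\mathrm{d}\lambda=\ell(At^{-m})\dd t$ on $[t_1,T)$. Its density is at most $\mu(1)t_1^{-1/2}$. Let $D=D(n)$ be fixed below, and suppose that $\lambda([t_1,T))>D+1$. Choose $t_2$ with $\lambda([t_1,t_2])=D$.

Since $\lambda([t_2,T))>1$, Lemma \ref{plane} and \eqref{ell} give $Y(t_2)\leqslant C'A$ a.e.\ on $\Sigma_{L+1}$. We integrate this over $-L-1\leqslant\sigma\leqslant R$ and $\omega\in\Sp$. For $s\geqslant2L$ and $r\geqslant s-L$, the set $\{\omega:x\cdot\omega\geqslant s-L-1\}$ has measure $\gtrsim r^{-m}$. Therefore
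\begin{equation}\label{L1}
\int_{2L}^{t_2}\|N(s)\|_{(L)}\dd s\lesssim A .
\end{equation}
Moreover $N=|W|\ell(r^{-m}|W|)$, so $|W|\leqslant A+N/\ell(Ar^{-m})$. As $r\approx t$, this yields $\int_{t_1}^{t_2}\|W\|_{(L)}\dd\lambda\lesssim A$.

Put $\Xi(t):=A+\int_{t_1}^t(N,\chi)\dd s$. If $C$ is large, then $\|\chi\|_{C^n}t_1^{-1/2}$ is small, and \eqref{tr1}, \eqref{tr2} and \eqref{L1} give
\[
X\geqslant\frac\Xi2+\frac A4\quad\text{on }[t_1,t_2],\qquad\int_{t_1}^{t_2}|X-(W,\chi)|\dd\lambda\leqslant\frac A4 .
\]
By Chebyshev's inequality, $(W,\chi)\geqslant\Xi/2$ outside a set of $\lambda$-measure at most $1$. At such times \eqref{jensen} and \eqref{ell} give, with $c=c(n)>0$,
\[
\Xi'=(N,\chi)\gtrsim t^mF(t^{-m}\Xi/4),\qquad\text{and hence}\qquad \Xi'\geqslant c\,\Xi^pA^{-1/m}\ell(At^{-m}).
\]
At all other times $\Xi'\geqslant0$. Dividing by $\Xi^p$ and integrating, we get $c(D-1)\leqslant m$. This is false for $D=2+m/c$.
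\end{proof}

\section{Existence results}\label{s:exist}

Fix
\[
\theta=\frac1{10},\qquad\alpha=\frac1{20},\qquad\beta=\frac{\alpha}{2\alpha+n},\qquad\eta=\frac\beta{2m},\qquad\phi(r)=r^{-1+\eta}\jb r^{-2\eta}.
\]
The weight $\phi$ is decreasing and integrable on $(0,\infty)$. Let $Z$ run over the fields $\partial_j$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, with flows $e^{yZ}$. Let $\Gamma$ run over the identity, $\partial_t$, the fields $Z$, the boosts $\Omega_{0j}=t\partial_j+x_j\partial_t$ and $S=t\partial_t+r\partial_r$.

Under (H3), $\D v$ denotes the collection of all $\Gamma v$. Under (H1) or (H2) we set
\[
(k,\nu)=(1,1+\theta),\quad(2,2),\quad(2,2+\theta)\qquad\text{for } n=2,\ 3,\ 4\text{ respectively},
\]
so that $\nu>\frac n2+\alpha$. In these cases $\D v$ consists of all $\Gamma v$, all $Z^kv$ and, if $n$ is even, the $L^2(0,1)$-valued functions
\[
\rho\mapsto\rho^{-\frac12-\theta}\big((Z^kv)\circ e^{\rho Z}-Z^kv\big).
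\]
Thus $\D v$ takes values in a Hilbert space. The commutation relations give the pointwise bounds $|\Box\D u|\lesssim|\D\Box u|$ and $|\D u_t|\lesssim|\partial\D u|$. For a time interval $I$ we put
\[
\|u\|_I:=\sup_{t\in I}\|\partial\D u(t)\|_{L^2}+\|\phi^{1/2}\partial\D u\|_{L^2(I\times\R^n)} .
\]
Under (H3), all functions to which $\D$ is applied are radial.

\subsection{Linear estimates}

The first lemma is a known type of local energy estimate \cite{KSS,HWY,MT}. We include a short proof that covers $n=2$, based on the one-dimensional smoothing argument of \cite{KPV}.

\begin{lemma}\label{LE}
If $\Box u=f_1+f_2$ on $I=[s,t]$, then, uniformly in $I$,
\[
\|\partial u\|_{L^\infty L^2}+\|\phi^{1/2}\partial u\|_{L^2L^2}\lesssim\|\partial u(s)\|_{L^2}+\|f_1\|_{L^1L^2}+\|\phi^{-1/2}f_2\|_{L^2L^2},
\]
and $\partial u\in C(I;L^2)$ if the right-hand side is finite. The same holds for Hilbert space valued $u$.
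\end{lemma}

\begin{proof}
By density and expansion in a basis, we may assume that the data and sources are scalar, smooth and compactly supported. Write $x=(x_1,x')$. We claim that
\begin{equation}\label{slab}
\sup_{x_1}\|\partial_1u\|_{L^2_{t,x'}}\lesssim\|\partial u(s)\|_{L^2}+\|f_1\|_{L^1L^2}+\int\|f_2\|_{L^2_{t,x'}}\dd x_1 .
\end{equation}
For free waves this follows from Plancherel's theorem after the substitution $\xi_1\mapsto|\xi|$ on $\pm\xi_1>0$. Duhamel's formula then handles $f_1$. For $f_2$, multiply the forward solution by $e^{-\delta t}$ and take the Fourier transform in $(t,x')$. The equation becomes $(-\partial_1^2+z^2)\hat u=\hat f_2$ with $\operatorname{Re}z>0$. The kernel of $\partial_1(-\partial_1^2+z^2)^{-1}$ is bounded by $\frac12$, and letting $\delta\to0$ proves \eqref{slab}.

Denote the left and right sides of the lemma by $\mathcal E$ and $\mathcal B$. Since $\phi(r)\leqslant\phi(|x_1|)$ and $\phi\in L^1(0,\infty)$, estimate \eqref{slab} in each coordinate direction gives $\|\phi^{1/2}\nabla u\|_{L^2L^2}\lesssim\mathcal B$.

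The field $\mathbf b=\phi(r)x$ is bounded, and satisfies $|\nabla\mathbf b|\lesssim\phi$ and $\operatorname{div}\mathbf b\geqslant(n-1-\eta)\phi$. The identity
\[
\int\Box u\;\mathbf b\cdot\nabla u\dd x=\frac{\mathrm d}{\mathrm dt}\int u_t\,\mathbf b\cdot\nabla u\dd x+\int\Big(\tfrac12(u_t^2-|\nabla u|^2)\operatorname{div}\mathbf b+\sum_{i,j}\partial_i\mathbf b_j\,\partial_iu\,\partial_ju\Big)\dd x
\]
therefore controls $\iint\phi\,u_t^2$. Together with the energy identity it gives $\mathcal E^2\lesssim\mathcal B^2+\iint|\Box u||\partial u|\lesssim\mathcal B^2+\mathcal B\mathcal E$.
\end{proof}

\begin{lemma}\label{point}
Let $E=\|\D v(t)\|_{L^2}$. Then $\|r^mv(t,r\omega)\|_{C^\alpha([1,\infty)\times\Sp)}\lesssim E$ and
\[
|v(t,x)|\lesssim E\,\jb{t-r}^{-\beta}\jb r^{-m}.
\]
The exception is the case {\rm(H3)} with $r\leqslant1$, where $|v(t,x)|\lesssim E\jb t^{-\beta}r^{-m+\frac12}$.
\end{lemma}

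\begin{proof}
Under (H3) the H\"older bound is the embedding $H^1(1,\infty)\subset C^{1/2}$. Under (H1) or (H2), each $Z$ generates a unitary group on $L^2$, and the spectral theorem gives $\||Z|^\nu v\|_{L^2}\lesssim E$. The translations yield $\|v\|_{H^\nu}\lesssim E$. By interpolation between integer orders, $r^mv$ is then $O(E)$ in $H^\nu((1,\infty);L^2_\omega)$. The rotations preserve the spherical harmonics of each degree $j$, and the corresponding component $v_j$ of $v$ satisfies
\[
j^2\|v_j\|_{L^2}^2\leqslant\sum_{i<l}\|\Omega_{il}v_j\|_{L^2}^2\leqslant\sum_{i<l}\big\||\Omega_{il}|^\nu v_j\big\|_{L^2}^{2/\nu}\|v_j\|_{L^2}^{2-2/\nu}.
\]
So $r^mv$ is $O(E)$ in $L^2((1,\infty);H^\nu_\omega)$ as well, and hence in $H^\nu((1,\infty)\times\Sp)\subset C^\alpha$. We also have $\|v\|_{C^\alpha(\R^n)}\lesssim E$.

In all cases, the identity $(t^2-r^2)\partial_r=t\sum_j\omega_j\Omega_{0j}-rS$ gives $\|\jb{t-r}\partial_rv\|_{L^2}\lesssim E$. The one-dimensional Sobolev inequality on $[r,r+\frac12\jb{t-r}]$ then gives
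\[
r^m\|v(t,r\,\cdot)\|_{L^2_\omega}\lesssim E\jb{t-r}^{-1/2}\qquad(r>0).
\]
We average over a spherical cap of radius $\delta\leqslant1$ if $r\geqslant1$, and over a ball of radius $\delta$ if $r\leqslant1$ and (H1) or (H2) holds. This gives $\jb r^m|v|\lesssim E(\delta^\alpha+\delta^{-n/2}\jb{t-r}^{-1/2})$, and we take $\delta=\jb{t-r}^{-1/(2\alpha+n)}$. Under (H3), for $r\leqslant1$, we integrate $\partial_rv$ over $[r,1]$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimates for the nonlinear term}

For pure powers, estimates of the following kind are classical; see \cite[Section 5.4]{RS}.

\begin{lemma}\label{comp}
Assume {\rm(H1)} or {\rm(H2)}. If $g\in H^\nu(\R)$ is supported in $[-1,3]$ and $\lambda:=\|g\|_\infty\leqslant\lambda_0$, then
$\|F(g)\|_{H^\nu}\leqslant C(\lambda_0)\,\ell(\lambda)\|g\|_{H^\nu}$.
\end{lemma}

\begin{proof}
\emph{The case $n=2$.} We use the theorem of Bourdaud and Meyer \cite{BM}: $\||h|\|_{H^\nu(\R)}\lesssim\|h\|_{H^\nu(\R)}$ for real-valued $h$ and $0<\nu<\frac32$. The derivative $\mu'$ is monotone and $0\leqslant\tau\mu'\leqslant\mu$. So $F'$ has variation $O(\ell(\tau))$ on $[\tau/2,\tau]$, and hence $O(\ell(\lambda))$ on $[0,\lambda]$. Fix $\zeta\in C_0^\infty$ with $\zeta\geqslant0$ and $\zeta=1$ on $[-1,3]$. Then
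\[
F(g)=\int_{(0,\lambda)}\big[(g-c\zeta)_++(-g-c\zeta)_+\big]\dd F'(c).
\]
Since $c\leqslant\lambda\lesssim\|g\|_{H^\nu}$, the integrand is $O(\|g\|_{H^\nu})$ in $H^\nu$.

\emph{The cases $n=3,4$.} Replace $g$ by $g/\lambda$ and $F$ by $F(\lambda\,\cdot)/F(\lambda)$. We may then assume that $|g|\leqslant1$ and that $|F^{(i)}(\tau)|\lesssim|\tau|^{p-i}$ for $0<|\tau|\leqslant1$ and $i\leqslant n-1$. For $0\leqslant\gamma<1$ and $q\geqslant2$ we have
\begin{equation}\label{wGN}
\int_{g\neq0}|g|^{-\gamma}|g'|^{2q}\dd x\lesssim\|g''\|_q^q .
\end{equation}
Indeed, $b_\delta(\tau)=\int_0^\tau(|s|+\delta)^{-\gamma}\dd s$ is bounded on $[-1,1]$ uniformly in $\delta>0$, and
\[
\int b_\delta'(g)|g'|^{2q}=-(2q-1)\int b_\delta(g)|g'|^{2q-2}g''\lesssim\|g'\|_{2q}^{2q-2}\|g''\|_q .
\]
Taking $\gamma=0$ gives $\|g'\|_{2q}^2\lesssim\|g''\|_q$, and then \eqref{wGN} follows as $\delta\to0$.

By \eqref{wGN} with $q=2$, the function $F'(g)g''+\mathbf 1_{g\neq0}F''(g)g'^2$ is $O(\|g''\|_2)$ in $L^2$. It equals $F(g)''$, because $F'(g)g'$ is continuous, vanishes where $g=0$, and has this derivative on each component of $\{g\neq0\}$. This settles $n=3$.

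Let $n=4$, so that $p=\frac53$ and $\nu=2+\theta$. Put $J=\|g\|_{H^\nu}$ and
\[
d(x)^2=\int|g''(y)-g''(x)|^2|x-y|^{-1-2\theta}\dd y .
\]
Comparing $g''$ with its mollification at scale $h$ gives $|g''|\lesssim h^{-2}+h^\theta d$ for all $h>0$. Hence $|g''|^\nu\lesssim d^2$. Let $\Mx$ be the maximal operator. Using \eqref{wGN}, we obtain for $0\leqslant\gamma<1$
\begin{equation}\label{J}
\|g''\|_\nu^\nu+\int_{g\neq0}|g|^{-\gamma}|g'|^{2\nu}+\|\Mx g'\|_{2\nu}^{2\nu}+\|\Mx(g'g'')\|_{2\nu/3}^{2\nu/3}\lesssim J^2 .
\end{equation}

We now bound $|F(g)''(y)-F(g)''(x)|$. Put $h=|x-y|$. By symmetry assume $|g(x)|\leqslant|g(y)|$, and recall that $g'=0$ a.e.\ on $\{g=0\}$. As $F'$ is $\frac23$-H\"older, the term $F'(g)g''$ contributes at most a constant times
\[
|g''(y)-g''(x)|+|g''(x)|\min\{1,h\Mx g'(x)\}^{2/3}.
\]
The other term contributes $\big(F''(g(y))-F''(g(x))\big)g'(x)^2+F''(g(y))\big(g'(y)^2-g'(x)^2\big)$. This is at most a constant times
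\[
\frac{g'(x)^2}{|g(x)|^{1/3}}\min\Big\{1,\frac{h\Mx g'(x)}{|g(x)|}\Big\}+\sum_{z\in\{x,y\}}\frac{\min\{g'(z)^2,\,h\Mx(g'g'')(z)\}}{|g(z)|^{1/3}},
\]
where terms at zeros of $g$ are omitted. For the last sum we used the point $z$ at which $g'^2$ is larger, together with $|g(z)|\leqslant|g(y)|$.

We square these bounds and integrate against $h^{-1-2\theta}\dd x\dd y$. The squared $\dot H^\theta$ seminorm of $F(g)''$ is then at most a constant times
\[
J^2+\int|g''|^2(\Mx g')^{2\theta}+\int_{g\ne0}|g|^{-\frac23-2\theta}|g'|^4(\Mx g')^{2\theta}+\int_{g\ne0}|g|^{-\frac23}|g'|^{4-4\theta}\big(\Mx(g'g'')\big)^{2\theta}.
\]
Apply H\"older's inequality with exponents $(\frac\nu2,\frac\nu\theta)$ in the first two integrals and $(\frac{\nu}{2-2\theta},\frac\nu{3\theta})$ in the third. The powers of $|g|^{-1}$ that occur are $(\frac13+\theta)\nu=\frac{91}{100}$ and $\frac{\nu}{3(1-\theta)}=\frac79$. Both are less than $1$, so each integral is $O(J^2)$ by \eqref{J}.
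\end{proof}

Let $\mathcal A_j=\{j\leqslant r<j+1\}$ and $\mathcal A_j^*=\{j-4\leqslant r\leqslant j+5\}$ for $j\geqslant0$. By \eqref{ell}, we have $|\Gamma F(v)|\lesssim\ell(|v|)|\Gamma v|$ a.e.\ in all cases. Under (H1) or (H2) we claim moreover that
\begin{equation}\label{shell}
\|\D F(v)\|_{L^2(\mathcal A_j)}\lesssim\ell\big(\|v\|_{L^\infty(\mathcal A_j^*)}\big)\|\D v\|_{L^2(\mathcal A_j^*)},
\end{equation}
with a constant depending on an upper bound for $\|v\|_\infty$. To see this, fix $Z$, put $g(y)=v(t,e^{yZ}x)$, and define
\[
[g]_I^2=\int_I\Big(\sum_{i\leqslant k}|g^{(i)}(y)|^2+\int_0^1\frac{|g^{(k)}(y+\rho)-g^{(k)}(y)|^2}{\rho^{1+2\theta}}\dd\rho\Big)\dd y ,
\]
omitting the last term when $n=3$. Take a cutoff $0\leqslant\zeta\leqslant1$ supported in $(-1,3)$ and equal to $1$ on $[0,2]$. Lemma \ref{comp} gives
\[
[F(g)]_{(0,1)}\lesssim\|F(\zeta g)\|_{H^\nu}\lesssim\ell\big(\|g\|_{L^\infty(-1,3)}\big)[g]_{(-2,3)} .
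\]
Square this and integrate over $j-1\leqslant|x|\leqslant j+2$. The flow preserves measure and changes $|x|$ by at most $|y|$, so \eqref{shell} follows.

Define $\ell^*[v]:=\ell(|v|)$ under (H3). In the other cases define $\ell^*[v]:=\ell(\|v(t)\|_{L^\infty(\mathcal A^*_j)})$ on $\mathcal A_j$. Suppose that $\Box u=F(\tilde u_t)$ on $I=[s,t]$, and that $\ell^*[\tilde u_t]\leqslant\delta\phi+h$ with $h\geqslant0$ a function of time alone. Apply Lemma \ref{LE} to $\D u$, putting into $f_1$ the part of the source where $\ell^*\leqslant2h$. We obtain
\begin{equation}\label{basic}
\|u\|_I\leqslant C_0\|\partial\D u(s)\|_{L^2}+C\Big(\delta+\int_Ih\Big)\|\tilde u\|_I .
\end{equation}
Here $C_0$ depends only on $n$. Under (H1) or (H2), $C$ depends on an upper bound for $\|\tilde u_t\|_\infty$.

\subsection{Proof of Theorem \ref{T2}}

We have $\|\partial\D u(0)\|_{L^2}\lesssim\e$ for $\e\leqslant1$. Here $u_{tt}(0)=\e\Delta u_0+F(\e u_1)$ and $\|F(\e u_1)\|_{L^2}\lesssim\e^p$; under (H3) this uses $|u_1|\lesssim r^{-m+1/2}$ and Hardy's inequality.

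\begin{lemma}\label{local}
Strong solutions are unique. There is $C_1=C_1(n)$, and for all finite $T,B$ there is $d>0$, with the following property. A strong solution on $[0,T']$, with $0\leqslant T'\leqslant T$ and $\|u\|_{[0,T']}\leqslant B$, extends to $[0,T'+d]$, and $\|u\|_{[0,T'+d]}\leqslant C_1\|u\|_{[0,T']}$.
\end{lemma}

\begin{proof}
Suppose that $v$ is bounded, or that (H3) holds and $v$ is bounded in $H^1$. In the second case $\ell(|v|)\lesssim r^{-1+\frac1{2m}}$. Since $\eta<\frac1{2m}$, in both cases $\ell^*[v]\leqslant\delta\phi+C_\delta$ for every $\delta>0$. Uniqueness follows from \eqref{ell} and Lemma \ref{LE} on short time intervals.

On $I=[T',T'+d]$ let $u^0$ be the free wave with the Cauchy data of $u$ at $T'$. Let $\Box u^{j+1}=F(u^j_t)$ with the same data. Since $\|F(u_t(T'))\|_{L^2}\leqslant C(B)$, we have $\|u^0\|_I\leqslant C(T,B)$. For $j\geqslant1$ we have $\partial\D u^j(T')=\partial\D u(T')$. Choose $\delta$ and then $d$ small in terms of $T$ and $B$. By induction, Lemma \ref{point} and \eqref{basic} give
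\[
\|u^{j+1}\|_I\leqslant C_0\|\partial\D u(T')\|_{L^2}+\tfrac12\|u^j\|_I .
\]
In the same way the differences $u^{j+1}-u^j$ decrease geometrically in the norm of Lemma \ref{LE}. The limit is a solution with $\|u\|_I\leqslant2C_0\|\partial\D u(T')\|_{L^2}$. Under (H1) or (H2) it is $C^1$, because $\partial u\in C(I;L^2)\cap L^\infty(I;H^\nu)$.
\end{proof}

\begin{lemma}\label{energy}
Let $\e$ be small, and let $u$ be a strong solution with $\|u\|_{[0,t]}\leqslant\e^{1/2}\jb t^{\beta/2}$ for all $t\leqslant T$. Put $h(t)=\ell\big(\sup_{r\geqslant t/2}|u_t(t,x)|\big)$ for $t\geqslant40$, and $h(t)=0$ for $t<40$. Then
\[
\|u\|_{[0,T]}\leqslant C_2\,\e\exp\Big(C_2\int_0^Th\dd t\Big).
\]
\end{lemma}

\begin{proof}
If $t<40$ or $r\leqslant\frac78t$, then $\jb{t-r}\gtrsim\jb t+r$, and Lemma \ref{point} gives $\ell(|u_t|)\lesssim\e^{\frac1{2m}}\phi$. Under (H1) or (H2) it even gives $\ell(|u_t|)\lesssim\e^{\frac1{2m}}\jb r^{-1-\eta}$ there, and $|u_t|\lesssim\e^{1/2}$ everywhere. Distinguishing $r\leqslant\frac34t$ from $r>\frac34t$, we find
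\[
\ell^*[u_t]\leqslant C\e^{\frac1{2m}}\phi+h .
\]
Split $[0,T]$ into $O(1+\int h)$ intervals on each of which the last term of \eqref{basic} can be absorbed, and iterate.
\end{proof}

For $a>0$ and $T\geqslant1$ put
\[
I_a(T):=\int_1^T\mu(at^{-m})\frac{\mathrm dt}t=\frac1m\int_{aT^{-m}}^a\frac{\mu(\tau)}\tau\dd\tau .
\]

\begin{prop}\label{short}
For small $\e$, the strong solution exists on every interval $[0,T]$ with $\e^{\frac1{2m}}I_1(T)\leqslant1$. On such an interval, with $u^{\nl}:=u-\e u^{\lin}$,
\begin{equation}\label{shortest}
\|u\|_{[0,t]}\lesssim\e,\qquad\|u^{\nl}\|_{[0,t]}\lesssim\e^p\log(2+t).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $T'\leqslant T$ and $\|u\|_{[0,T']}\leqslant\e^{1/2}$. Lemma \ref{point} gives $h(t)\lesssim\e^{\frac1{2m}}t^{-1}\mu(t^{-m})$. By Lemma \ref{energy}, $\|u\|_{[0,T']}\leqslant C\e\leqslant\e^{1/2}/C_1$. Hence finitely many applications of Lemma \ref{local} reach $T$. With this improved bound, the proof of Lemma \ref{energy} gives $\ell^*[u_t]\lesssim\e^{1/m}(\phi+\jb t^{-1})$. Now \eqref{basic}, applied to $u^{\nl}$, gives the second estimate.
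\end{proof}

The Dini condition says that $I_1(\infty)<\infty$. So Theorem \ref{T2} follows from Proposition \ref{short} and Lemma \ref{point}. \qed

\medskip
For arbitrary $\mu$, Proposition \ref{short} applies up to the time
\[
T^\flat:=\exp\big(\e^{-\frac1{2m}}/\mu(1)\big),
\]
which exceeds any fixed power of $1/\e$ when $\e$ is small.

\section{Estimates for the lifespan}

We now assume the hypotheses of Theorem \ref{T3}. We write $W^{\lin}$, $W^{\nl}$, $W^{(1)}$ and $\widetilde W$ for the functions $(\partial_t\,\cdot\,)^\sharp$ associated with $u^{\lin}$, $u^{\nl}$, $u^{(1)}$ and $\tilde u$.

Positive solutions of $w'=\N(t,w)$ satisfy
\begin{equation}\label{q}
(w^{-1/m})'=-\frac{\mu(t^{-m}w)}{2mt},\qquad (w^{-p})'=-\frac{p\,\mu(t^{-m}w)}{2tw}.
\end{equation}
The first identity gives $I_a(\T(a))\leqslant2ma^{-1/m}$, so $\T(a)<\infty$. For two solutions $0<w_1<w_2$, the monotonicity of $\mu(\tau)$ and of $\mu(\tau)/\tau$ shows that
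\begin{equation}\label{gap}
w_1^{-1/m}-w_2^{-1/m}\ \text{ is nondecreasing},\qquad w_1^{-p}-w_2^{-p}\ \text{ is nonincreasing}.
\end{equation}

\subsection{The equation along light rays}\label{ss:rays}

Put $c_*=\alpha/(8n)$.

\begin{lemma}\label{rays}
Let $\Box u=F(\tilde u_t)$, where $u$ and $\tilde u$ are supported in $\{r\leqslant t+R\}$. Let $L\geqslant R$ and $16L\leqslant s\leqslant t\leqslant2s$, and assume $\|\tilde u\|_{[0,t]}\leqslant s^m$. Then, on $\Sigma_L$,
\[
\Big|W(t)-W(s)-\int_s^t\N\big(t',\widetilde W(t')\big)\dd t'\Big|\lesssim\big(\|u\|_{[0,t]}+\|\tilde u\|_{[0,t]}^p\big)L^{n+2}s^{-c_*}.
\]
Moreover $|W^{\lin}(t)-V|\leqslant C(L)\,t^{-c_*}$ on $\Sigma_L$.
\end{lemma}

\begin{proof}
Let $B=\|u\|_{[0,t]}+\|\tilde u\|_{[0,t]}^p$. We have $N(t')=2\N(t'+\sigma,\widetilde W)$. For $|w|\lesssim t^m$,
\begin{equation}\label{Nlip}
|\partial_w\N|\lesssim t^{-1}|w|^{1/m},\qquad|\partial_t\N|\lesssim t^{-2}|w|^p\qquad\text{a.e.}
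\end{equation}
By Lemma \ref{point}, $W(t')$ and $t'N(t')$ are $O(B)$ in $C^\alpha(\Sigma_{2L})$ for $s/2\leqslant t'\leqslant t$. Also $\frac12N(t')=\N(t',\widetilde W)+O(BLs^{-2})$ there.

Fix a point of $\Sigma_L$. Take $\chi\geqslant0$ with integral $1$, supported within distance $\delta<1$ of this point, and with $\|\chi\|_{C^n}\lesssim\delta^{-2n}$. Apply Lemma \ref{transport} with $2L$ in place of $L$; by continuity, \eqref{tr2} holds at every time. The total error is $O\big(B(\delta^\alpha+L^{n+2}\delta^{-2n}s^{-1/2})\big)$, and we choose $\delta=s^{-1/(8n)}$. For $u^{\lin}$ we argue in the same way, using $X=(V,\chi)$ and the smoothness of $V$.
\end{proof}

We can now justify \eqref{V} and \eqref{V1}. The integral in \eqref{V} is a multiple of $\int_\sigma^\infty(z-\sigma)^{m-1}P(z,\omega)\dd z$. It vanishes for $\sigma\geqslant R$, and its $i$-th derivative is $O(|\sigma|^{m-1-i})$ as $\sigma\to-\infty$. Hence $V\to0$ at infinity, and $\int V\dd\sigma=0$ for each $\omega$. If $V\equiv0$, then $P\equiv0$ by Abel inversion. Since $P(-\sigma,-\omega)=(\Ra u_1+\partial_\sigma\Ra u_0)(\sigma,\omega)$, both data would then vanish. So $M$ is attained and positive, and $\{V=M\}$ is compact.

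Next, \eqref{basic} with $\mu\equiv1$ gives $\|u^{(1)}\|_{[0,t]}\lesssim\log(2+t)$. By Lemma \ref{rays} with $\mu\equiv1$, the function $W^{(1)}(t)-\frac12|V|^p\log t$ varies by $O(s^{-c_*}\log s)$ on $[s,2s]$. It therefore converges uniformly on each $\Sigma_L$, and its limit $V_1$ is continuous.

\subsection{Proof of Theorem \ref{T3}}

Let $t_0=\e^{-K}$, where $K$ is a large constant fixed below. We take $\e$ small depending on $K$, so that in particular $t_0<T^\flat$.

\paragraph{Step 1: the solution at time $t_0$.}
By \eqref{shortest} and Lemma \ref{point}, there is $L_0\geqslant R$ independent of $\e$ and $K$ such that $V\leqslant M/2$ for $\sigma\leqslant-L_0$, and $|W(t_0)|\leqslant M\e/2$ for $1-t_0\leqslant\sigma\leqslant-L_0$. In this step all estimates are uniform on $\Sigma_{L_0}$.

Fix $s\geqslant16L_0$. Apply Lemma \ref{rays} to $u^{\nl}$, with $\tilde u=u$, and sum over dyadic intervals. By \eqref{shortest},
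\[
W^{\nl}(t_0)=W^{\nl}(s)+\int_s^{t_0}\N(t,W)\dd t+O(\e^ps^{-c_*/2}).
\]
We have $|W-\e V|\lesssim\e t^{-c_*}+\e^p\log t$. By \eqref{Nlip}, replacing $W$ by $\e V$ in the integral costs $O(\e^ps^{-c_*})+o(\e^p)$. Also $\e W^{\lin}(t_0)=\e V+o(\e^p)$ if $Kc_*>p$.

On the fixed interval $[0,s]$, we have $u_t/\e\to u^{\lin}_t$ in $L^p$ by \eqref{shortest}. Moreover $\mu(|u_t|)$ is bounded and tends to $\mu(0)$ in measure. Thus $\e^{-p}F(u_t)\to\mu(0)|u_t^{\lin}|^p$ in $L^1$. By Duhamel's formula, $\e^{-p}W^{\nl}(s)\to\mu(0)W^{(1)}(s)$ in distributions. The convergence is uniform, since these functions are bounded in $C^\alpha$. Finally, $\e^{-p}\int_1^s\N(t,\e V)\dd t\to\frac12\mu(0)|V|^p\log s$. Letting first $\e\to0$ and then $s\to\infty$, we conclude that
\[
W(t_0)=\e V+\mu(0)\e^pV_1+\int_1^{t_0}\N(t,\e V)\dd t+o(\e^p).
\]

For $|a|\lesssim\e$ we have $w_a=a+O(\e^p\log t_0)$ on $[1,t_0]$. By \eqref{Nlip}, the difference quotients of $a\mapsto w_a(t_0)$ tend to $1$ in this range. The last display therefore says that $W(t_0)=w_a(t_0)+o(\e^p)$ with $a=\e V+\mu(0)\e^pV_1$. Taking maxima, we get
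\begin{equation}\label{aeps}
b_\e:=\max_{\Sigma_{L_0}}W(t_0)=w_{a_\e}(t_0),\qquad a_\e=\max_{\Sigma_{L_0}}\big(\e V+\mu(0)\e^pV_1\big)+o(\e^p)=a(\e)+o(\e^p).
\end{equation}
Let $(\sigma_\e,\omega_\e)\in\Sigma_{L_0}$ be a point where $W(t_0)=b_\e$.

\paragraph{Step 2: existence until the amplitude reaches $1/\e$.}
Let $w=w_{a_\e}$, and define $t_1>t_0$ by $w(t_1)=1/\e$. Let $w^\pm$ solve the same equation with $w^\pm(t_0)=b_\e\pm2\e^8$. By \eqref{gap} and $p\leqslant3$,
\[
|(w^\pm)^{-p}-w^{-p}|\lesssim\e^{7-p}\leqslant\e^{p+1},
\]
while $w^{-p}\geqslant\e^p$ on $[t_0,t_1]$. So $w^\pm$ exist on this interval, and $\frac12w\leqslant w^-\leqslant w^+\leqslant2w$.

Suppose that $u$ exists on $[0,T]$, with $t_0\leqslant T\leqslant t_1$, and that
\begin{equation}\label{boot}
\|u\|_{[0,T]}\leqslant\e^{-\kappa},
\end{equation}
where $\kappa\geqslant1$ is fixed below. Put $L=\e^{-(\kappa+1)/\beta}$. Summing Lemma \ref{rays} over dyadic intervals gives an error $O(\e^{-\kappa p}L^{n+2}t_0^{-c_*})$. So, if $K$ is large in terms of $\kappa$,
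\begin{equation}\label{approx}
\Big|W(t)-W(s)-\int_s^t\N(t',W)\dd t'\Big|\leqslant\e^8\qquad\text{on }\Sigma_L,\ \text{for } t_0\leqslant s\leqslant t\leqslant T .
\end{equation}

Fix a point of $\Sigma_L$. Since $\N\geqslant0$, \eqref{approx} gives $W\geqslant-C\e$. We claim that $W<w^+$. Otherwise let $t$ be the first time with $W(t)=w^+(t)$. Let $s$ be the last zero of $W$ in $[t_0,t]$, or $s=t_0$ if there is none. Then $0\leqslant W\leqslant w^+$ on $[s,t]$ and $W(s)\leqslant b_\e$, so
\[
W(t)\leqslant b_\e+\e^8+w^+(t)-w^+(s)<w^+(t),
\]
a contradiction. In the same way, \eqref{approx} with $s=t_0$ gives
\begin{equation}\label{below}
W(t,\sigma_\e,\omega_\e)>w^-(t)\geqslant\tfrac12w(t)\qquad(t_0\leqslant t\leqslant T).
\end{equation}

For $-t/2\leqslant\sigma\leqslant-L$, Lemma \ref{point} gives $|W|\lesssim\e^{-\kappa}L^{-\beta}=\e$. Hence $|u_t|\lesssim t^{-m}w(t)$ in the whole region $r\geqslant t/2$, and
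\[
h(t)\lesssim\ell(t^{-m}w)=2w'/w\qquad(t_0\leqslant t\leqslant T).
\]
Also $\int_0^{t_0}h\leqslant1$ for small $\e$. The hypothesis of Lemma \ref{energy} holds by \eqref{shortest} for $t\leqslant T^\flat$, and by \eqref{boot} for $t\geqslant T^\flat$. Therefore
\[
\|u\|_{[0,T]}\leqslant C\e\big(w(t_1)/b_\e\big)^{C'}\leqslant C''\e^{1-2C'},
\]
with $C'$ and $C''$ independent of $\kappa$ and $K$. We fix $\kappa=2C'+1$, and then $K$. For small $\e$ the last bound is at most $\e^{-\kappa}/C_1$. By Lemma \ref{local}, the solution exists beyond $t_1$, and \eqref{boot} and \eqref{below} hold with $T=t_1$.

\paragraph{Step 3: blow-up soon after $t_1$.}
Take $\chi\geqslant0$ with integral $1$, supported within distance $\e^{\kappa/\alpha}$ of $(\sigma_\e,\omega_\e)$, and with $\|\chi\|_{C^n}\lesssim\e^{-2n\kappa/\alpha}$. By \eqref{boot}, \eqref{below} and the H\"older bound of Lemma \ref{point}, we have $(W(t_1),\chi)\geqslant\frac1{2\e}-C$.

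We use Lemma \ref{transport} and Proposition \ref{ray} with $L=2L_0$. Recall that $t_1\geqslant\e^{-K}$. If $K$ is large enough in terms of $\kappa$, the right-hand side of \eqref{tr2} at $t_1$ is at most $1$, so $X(t_1)\geqslant A:=\frac1{4\e}$. The condition on $t_1$ in Proposition \ref{ray} then holds as well. Hence every weak solution on $[0,T)$, $T>t_1$, that agrees with $u$ up to time $t_1$ satisfies
\begin{equation}\label{after}
\int_{t_1}^T\mu(At^{-m})\frac{\mathrm dt}t\lesssim\e^{1/m}.
\end{equation}

\paragraph{Step 4: conclusion.}
Let $a_\pm=a(\e)\pm\delta\e^p$. By \eqref{aeps}, there is $c>0$ such that, for small $\e$,
\[
a_\e^{-1/m}-a_+^{-1/m}\geqslant c\delta,\qquad a_-^{-1/m}-a_\e^{-1/m}\geqslant c\delta .
\]
If $w_{a_+}$ existed up to time $t_1$, then \eqref{gap} would give $\e^{1/m}=w(t_1)^{-1/m}\geqslant c\delta$, which is false for small $\e$. Thus $\T(a_+)\leqslant t_1<T_\e$.

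On the other hand, \eqref{gap} gives $w_{a_-}(t_1)^{-1/m}\geqslant c\delta$. As long as $t_1\leqslant t<T$ and $w_{a_-}\leqslant A$, \eqref{q} and \eqref{after} give
\[
w_{a_-}(t)^{-1/m}\geqslant c\delta-C\e^{1/m}\geqslant c\delta/2 .
\]
Since $(c\delta/2)^{-m}<A$ for small $\e$, the function $w_{a_-}$ never reaches $A$ before time $T$. Hence $T\leqslant\T(a_-)$. This applies to the maximal strong solution and to all its weak extensions. \qed

\subsection{Proof of Corollary \ref{C1}}

By definition, $\rho_\e=mI_\e(T_\e)-2m^2(M\e)^{-1/m}$. The second expression for $I_a$ shows that
\begin{equation}\label{shift}
0\leqslant I_{a'}(T)-I_a(T)\leqslant\frac{\mu(a')}m\log\frac{a'}a\qquad(0<a\leqslant a').
\end{equation}
Recall also that $I_a(\T(a))\leqslant2ma^{-1/m}$.

\paragraph{General $\mu$.} Integrating the first identity of \eqref{q} until $w_a=1$ gives $I_1(\T(a))\geqslant2m(a^{-1/m}-1)$. With \eqref{shift}, this shows that $I_a(\T(a))=2ma^{-1/m}+O(\log\frac1a)$. Part (a) now follows from \eqref{life} with $\delta=1$ and from \eqref{shift}.

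\paragraph{Logarithmic moduli.} Assume the hypothesis of (b). Let $a$ be small, put $w=w_a$ and $z=t^{-m}w$, and define $t_*$ by $w(t_*)=1/a$.

We claim that $z\leqslant at^{-m/2}$ on $[1,t_*]$. Indeed, $tz'/z=-m+\frac12w^{1/m}\mu(z)\leqslant-\frac m2$ as long as $w$ is below a small constant. After that, \eqref{q} gives $\log t\gtrsim a^{-1/m}$, so $z\leqslant a^{-1}t^{-m}\leqslant at^{-m/2}$.

Put $y=1-(a/w)^{1/m}$. By \eqref{q}, $y'=a^{1/m}\mu(z)/(2mt)$, and so $y\lesssim a^{1/m}\mu(a)\log t$. The hypothesis on $\mu'$ gives
\[
0\leqslant\mu(z)-\mu(at^{-m})\lesssim\mu(z)\frac{\log(w/a)}{\log(1/z)}\lesssim\frac{\mu(z)}{\log t}\log\frac1{1-y}\lesssim\mu(a)\,\frac{ty'}{y}\log\frac1{1-y}.
\]
The integral of the last expression against $\mathrm dt/t$ is $O(\mu(a))$. Hence
\[
I_a(t_*)\geqslant2m(a^{-1/m}-a^{1/m})-C\mu(a),
\]
and $I_a(\T(a))=2ma^{-1/m}+o(1)$. Now \eqref{life} and \eqref{shift} give $\limsup_{\e\to0}|\rho_\e|\lesssim\delta$ for every $\delta>0$. This proves (b).

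\paragraph{Critical power.} If $\mu\equiv1$, then $\T(a)=\exp(2ma^{-1/m})$. Part (c) follows from \eqref{life} and
\[
2m\big(M\e+(M_1\pm\delta)\e^p\big)^{-1/m}=(n-1)(M\e)^{-1/m}-2(M_1\pm\delta)M^{-p}+o(1),
\]
since $\delta$ is arbitrary. \qed

\end{document}
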